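# Exchange reducibility and the transversal classification of iterated torus knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the transversal representatives of every iterated torus knot in the standard contact $S^3$. Their number at each self-linking number is computed from the cabling coefficients by a recursion on Farey fractions. As a consequence we determine exactly which iterated torus knots are exchange reducible and which are transversally simple.

## 1 Introduction

Let $J$ be an oriented knot with Seifert longitude $\lambda$ and meridian $\mu$. For coprime $p\ge2$ and $q$, the cable $J_{p,q}$ is the curve $p\lambda+q\mu$ on a peripheral torus. Starting from the unknot $K_0$, put $K_i=(K_{i-1})_{p_i,q_i}$, with $|q_1|>p_1$. These are the *iterated torus knots*. Put
$$e_0=-1,\qquad e_i=p_iq_i-q_i+p_ie_{i-1}.$$

As in [M1], a knot type is *exchange reducible* if braid isotopies, exchange moves and destabilizations suffice to bring each of its closed braids to minimal index. It is *transversally simple* if the self-linking number $sl$ determines its transversal representatives. Birman and Wrinkle [BW] connected the two notions.

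The main theorem of [M1] asserts that all iterated torus knots are exchange reducible. Etnyre and Honda [EH2] found a counterexample, a cable of the trefoil. Menasco's erratum [M2] retains the theorem for torus knots, and his addendum [M3] describes the obstruction geometrically, though not in terms of the $p_i,q_i$. Etnyre, LaFountain and Tosun [ELT] classified the transversal cables of positive torus knots. For longer iterations, LaFountain [La1, La2] found simple and non-simple families and left the classification open. Chakraborty, Etnyre and Min [CEM] treated sufficiently positive cables of arbitrary knots. Under a thickening hypothesis, they reduced other cables to a study of solid tori. We settle the problem for all iterated torus knots.

A *vector* is a pair $w=(k,m)\in\mathbb Z^2$ with $k\ge1$. Its slope is $m/k$, and inequalities between vectors refer to slopes. Write $(k,m)\cdot(k',m')=km'-mk'$. A primitive $w$ with $k\geq2$ has two *Farey parents*, the vectors $w^\pm$ with $w=w^-+w^+$ and $w^-\cdot w^+=1$.

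We define lists $E_i$ of pairs $(w,g)$, with repetition allowed. The list $E_0$ consists of $((k,-1),1)$ for $k\ge2$. With $s=(p,q)=(p_i,q_i)$, each entry $(u,g)$ of $E_{i-1}$ contributes to $E_i$ as follows.

**(A)** Suppose $n=u\cdot s>0$. Write $u=v+(k-1)s$ with $v=(a,b)$ and $1\le a\le p$. If $k\ge2$, and either $a=1$ or $v$ is primitive with $s<v^+$, enter $((k,\,pqk-n),\ \gcd(g,k,n))$.

**(B)** Suppose $u=ds$. For each $k\in\{d,d+1\}$ with $k\ge3$, enter $g$ copies of $((k,\,pqk),\,k)$.

The numbers $g$ affect only multiplicities. An *obstruction* for $K_r$ is an index $2\le i\le r$ together with an entry of $E_{i-1}$ whose vector $w$ is primitive and satisfies
$$w^-<(p_i,q_i)<w^+.$$
This forces $k\le p_i$, so finding all obstructions is a finite computation. Mirroring reverses the signs of all the $q_i$ and preserves exchange reducibility, so the following theorem covers every case.

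**Theorem 1.1.** *Let $q_1>0$. Then $K_r$ is exchange reducible if and only if it has no obstruction.*

To an obstruction, with $s=(p_i,q_i)$, attach the numbers
$$h=p_ie_{i-1}-q_i+\max(w\cdot s,0),\qquad h'=p_ie_{i-1}-q_i+w^-\cdot s,\qquad P=p_{i+1}\cdots p_r .$$

**Theorem 1.2.** *The maximal self-linking number of any iterated torus knot $K_r$ is $e_r$. For $j\ge0$, the number of transversal isotopy classes of type $K_r$ with $sl=e_r-2j$ is*
$$1+\#\{\text{obstructions with } Ph\le j<Ph'\}.$$
*In particular, $K_r$ is transversally simple if and only if it has no obstruction.*

Proposition 3.1 lists the knots themselves.

The vectors of $E_1$ are the $(k,e_1)$, $k\geq 2$, if $q_1>0$, and there are none if $q_1<0$. For $i\ge1$ all slopes in $E_i$ lie in $(0,e_i)$, by induction. In (A), with $u=(k',m')$, we have $m=q(p-a)+pm'$ and $ke_i-m=n-k(q-pe_{i-1})$, where $n>k'(q-pe_{i-1})$ and $k'\geq k$. In (B), $e_i-pq=pe_{i-1}-q>0$. It follows that $0<h<h'$, and that the lists are empty from the first negative $q_i$ on.

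**Examples.** Slopes in $E_i$ are at most $p_iq_i$, so all knots of plane curve singularities are exchange reducible. The sequence $(2,3),(3,2)$ has the single obstruction $w=(2,1)$, which gives the two knots of [EH2] with $sl=3$.

The sequence $(2,7),(3,2)$ has no obstruction, but (A) turns $(8,5)$ into $(3,17)$. Hence the knot $(2,7),(3,2),(3,17)$ has two transversal classes with $sl=11$, and one for every other odd $sl\le91$. The vector $(3,17)$ belongs to a non-thickenable solid torus missing from the list in [La2]. We do not use the results of that paper.

Section 2 sets up the machinery and states a classification of solid tori. Section 3 deduces the theorems from it. Sections 4 and 5 prove the classification.

## 2 The convex surface machinery for solid tori

### 2.1 Tubes

A *tube* is a solid torus in $S^3$ with oriented core and convex boundary. A *thickening* is a larger concentric tube. A *copy* is an image under a coorientation-preserving contactomorphism of $S^3$. Copies are contact isotopic [El].

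The *vector* $w(V)=(k,m)$ of a tube $V$ is half the sum of its coherently oriented dividing curves, in the basis $\lambda,\mu$. There are $2d$ dividing curves, where $d=\gcd(k,m)$, and $V$ is *primitive* if $d=1$. A contactomorphism of $S^3$ preserving $V$ *shifts* the $d$ positive annuli of $\partial V$ cyclically. Let $g(V)$ be the number of orbits under all such contactomorphisms.

We use the following results of Giroux and Honda [Gi1, Gi2, H1, H2, H3].

**(F1)** Thickening does not decrease slope. A tube contains primitive tubes of all slopes up to its own. Between nested tubes of different slopes lie primitive tubes of all slopes in the closed interval between them.

**(F2)** A boundary-parallel dividing arc, or *cap*, on a convex annulus yields a bypass. A bypass on a torus is trivial, or changes the number of dividing curves by two, or (only if there are two) changes the slope along a Farey edge. It is *reducing* if it lowers the number. Isotopic convex surfaces with the same Legendrian boundary, possibly empty, are joined by a sequence of bypass attachments. Trivial bypasses are contact isotopies.

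**(F3)** A tight structure on $\Sigma\times S^1$ with nonempty boundary and vertical dividing curves is isotopic to an $S^1$-invariant one. It is determined by its *diagram*, the dividing set on $\Sigma$, which has no contractible closed component. Fibres over the diagram are Legendrian, and its endpoints are the Legendrian divides. The structure determines the diagram if $\Sigma$ is a disc, if $\Sigma$ is an annulus crossed by an arc, or if there are no caps. In the last case there is no reducing bypass along the boundary. The layer between nested tubes of equal slope has arcs that cross it.

**(F4)** The rotation numbers of ruling curves and divides define a homomorphism $\rho_V:H_1(\partial V)\to\mathbb Z$, with $|\rho_V(\mu)|\le k-1$. Call $V$ *negative* if $\rho_V(\mu)=k-1$, *positive* if $\rho_V(\mu)=1-k$, and *extremal* in either case. An extremal tube is determined rel boundary by its sign, since its meridian disc has only unnested caps.

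A basic slice from $w$ to $w'$ changes $\rho(y)$ by $\pm(w'-w)\cdot y$. We call it negative for the upper sign. Slices inside a basic slice share its sign. A primitive tube of nonintegral slope is negative (positive) exactly when all slices between it and the integer slope below are so. Across a layer of constant slope with primitive vector $w_0$, $\rho(y)$ changes by $\chi\, w_0\cdot y$, where $\chi$ is the Euler class of the diagram.

Define $sl(V)=(m-\rho_V(w))/k$. For a standard neighbourhood of a Legendrian knot this is $tb-rot$. For $y=(y_1,y_2)$ we have
$$\rho_V(y)=\begin{cases}-w\cdot y-sl(V)\,y_1+y_2&V\text{ positive},\\ \phantom{-}w\cdot y+e(V)\,y_1-y_2&V\text{ negative},\end{cases}\tag{1}$$
where $e(V)=2m/k-sl(V)$.

### 2.2 Terminal tubes

A *step* from $V$ is a thickening with vector

- $(d-1)w_0$, if $w(V)=dw_0$ with $w_0$ primitive and $d\ge2$;
- $w^+$, if $w=w(V)$ is primitive and $k\ge2$;
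- $(1,m+1)$, if $k=1$.

By the Farey rule [H1], an outer bypass along a ruling of integral slope gives a step. So does one along a meridian when $k\ge2$. A tube with no step is *terminal*. By Bennequin's inequality [Be], every sequence of steps ends.

**Proposition 2.1.** *Let $K=K_r$, $r\ge1$, and $(p,q)=(p_r,q_r)$.*

1. *Tubes of type $K$ have slope at most $pq$. Terminal tubes of nonintegral slope are extremal.*
2. *Up to copies, the negative terminal tubes $N$ with $k\ge2$ and $w(N)\ne(2,2pq)$ correspond bijectively to the entries of $E_r$. The entry of $N$ is $(w(N),g(N))$, and $e(N)=e_r$.*
3. *Let $N$ be such a tube with primitive vector $w$, and let $N_0\subset N$ be a concentric tube with $w(N_0)>w^-$. Then every terminal thickening of $N_0$ is a copy of $N$.*

**Lemma 2.2.** *If part 1 holds for a knot type, then its primitive tubes are extremal, and $sl$ does not decrease under thickening.*

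*Proof.* Steps from a primitive tube of nonintegral slope reach either an extremal tube or the next integer slope. Consecutive integers bound a basic slice, so (F4) gives the first claim. Hence both ends of any slice have the sign of that slice. By (1), positive slices preserve $sl$, and negative slices preserve $e$ and so increase $sl$. Layers of constant slope preserve $sl$. ∎

### 2.3 Splittings

Fix $K=J_{p,q}$, $s=(p,q)$ and $f=(1,pq)$. The letter $N$ denotes tubes of type $K$, and $U,V,W$ denote tubes of type $J$. An inclusion $N\subset U$ always means that $N$ is a $(p,q)$-cable of the core of $U$. A *fibre* is a curve isotopic to a regular fibre of the cable space. It has class $f$ on $\partial N$ and class $s$ on $\partial V$, and its twisting is measured against the fibration. Put $\nu(N)=w(N)\cdot f$.

Call a vector $v=(a,b)$ *reduced* if $v\cdot s>0$ and $v'\cdot s>v\cdot s$ for every other vector $v'\le v$. This means precisely that $v<s$ and either $a=1$, or $v$ is primitive with $s<v^+$. For necessity, test the primitive part of $v$, and then $v^-$. For sufficiency, put $t=(0,1)$ if $a=1$ and $t=v^+$ otherwise. Then
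$$v'=yv-xt,\qquad v'\cdot s=y\,(v\cdot s)+xc,\qquad x\ge0,\quad y\ge1,\quad c=s\cdot t\ge1.\tag{2}$$
A reduced vector has $a<p$ and is determined by $v\cdot s$. A similar condition occurs in [Gh].

Suppose $V$ is disjoint from $N$, its vector $v$ is reduced, and $v\cdot s=|\nu(N)|=n$. Suppose a convex annulus without caps joins ruling fibres of $\partial N$ and $\partial V$. Let $W$ be a rounded invariant neighbourhood of the union. We call $(N,V)$ a *splitting* of $W$. This construction comes from [EH2, La1, ELT].

The region $W-N-V$ is a circle bundle over a pair of pants, and its fibres can all be made Legendrian. Its contact structure is then $\ker\operatorname{Re}(e^{i\theta}\varphi)$, where $\theta\in\mathbb R/2\pi n\mathbb Z$ and $\varphi$ is a nonvanishing $(1,0)$-form on the base. It is determined by $v$ and $w(N)$. Its symmetry $\tau:\theta\mapsto\theta+2\pi$ shifts each boundary torus by one. This symmetry extends over any primitive or extremal tube.

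With $k$ the first coordinate of $w(N)$, edge rounding gives
$$w(W)=\begin{cases}v+(k-1)s&\nu(N)>0,\\(k+1)s-v&\nu(N)<0.\end{cases}\tag{3}$$
The Legendrian fibres trivialize the contact planes over the region, so
$$\rho_W(s)=\rho_V(s)=\rho_N(f),\qquad\rho_W(\mu)=\rho_V(\mu)+p\rho_N(\mu).\tag{4}$$
Thus, for $\nu>0$, $W$ is negative (positive) exactly when both $N$ and $V$ are. In the negative case (1) gives $e(N)=pq-q+p\,e(W)$.

**Lemma 2.3.** *Let $M$ be $S^3$ or a tube of type $J$ containing $N$. Suppose $N$ has no step in $M$ and $n=|\nu(N)|>0$. Then Legendrian fibres in $M-N$ have twisting at most $-n$, and $N$ belongs to a splitting of some $W\subset M$. If $M=S^3$, and either $\nu(N)>0$ or $W$ is not primitive, then $W$ is terminal.*

*Proof.* An annulus from $\partial N$ to a fibre of larger twisting would have a cap at $\partial N$, giving a step.

Choose $V\subset M-N$ whose boundary contains a fibre of twisting $-n$. By the twisting bound and (F1), $w(V)\cdot s=n$, and no vector $v'\le w(V)$ has $v'\cdot s<n$. Shrink $V$ to the vector of least slope with $v\cdot s=n$, which is reduced. A vertical annulus from $\partial N$ to $\partial V$ has no caps at $\partial N$, and hence none at all.

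In the last assertion, a step from $W$ would either decrease $|w\cdot s|$ or pass through the slope of $s$. Both contradict the twisting bound. ∎

## 3 Proof of Theorems 1.1 and 1.2, given Proposition 2.1

Let $J=K_{r-1}$ and $K=K_r$, with $r\ge2$. Write $S$ for transversal stabilization. The phrase "a stabilization of" allows any number of stabilizations, including none.

For primitive $V$, let $L_V$ be a ruling curve or divide of class $s$, and let $T_V$ be its positive push-off. With $n=w(V)\cdot s$, (1) gives
$$sl(T_V)=pq-|n|-\rho_V(s)=\begin{cases}pq-q+p\,sl(V)-2\max(-n,0)&V\text{ positive},\\pq+q-p\,e(V)-2\max(n,0)&V\text{ negative}.\end{cases}\tag{5}$$
If nested primitive tubes lie weakly on the same side of $s$, their knots $L_V$ are stabilizations of a common knot. This is the usual vertical annulus argument [EH1, EH2]. Therefore:

$(*)$ *Of their two push-offs, the one with smaller $sl$ is a stabilization of the other.*

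For tubes on opposite sides of $s$, we apply $(*)$ twice, through a tube with vector $s$.

For a transversal knot $T$ of type $J$, put $T_{p,q}=T_V$, where $V$ is a standard neighbourhood of a Legendrian approximation with $tb<q/p$. Two approximations have a common negative stabilization [EH1]. So by $(*)$ and (5), $T_{p,q}$ is well defined and $(ST)_{p,q}=S^p(T_{p,q})$.

Call $V$ *exceptional* if it is negative and terminal, its vector $w$ is primitive with $k\ge2$, and $w^-<s<w^+$. For torus knots these are the "intervals of influence" of [ELT]. Put $\delta(V)=w^-\cdot s-\max(w\cdot s,0)$.

**Proposition 3.1.** *Each transversal knot of type $K$ occurs exactly once in the list*
$$S^j(T_{p,q})\quad(0\le j<p),\qquad S^j(T_V)\quad(0\le j<\delta(V)).$$
*Here $T$ runs over the transversal classes of type $J$, and $V$ over the exceptional tubes up to copies.*

**Lemma 3.2.** *Each transversal knot of type $K$ occurs in the list.*

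*Proof.* The knot is a stabilization of the push-off of a non-destabilizable Legendrian knot $L$. The standard neighbourhood of $L$ is terminal, and $tb(L)\le pq$. If $tb(L)<pq$, Lemma 2.3 shows that $L=L_V$ for a primitive $V$.

If $tb(L)=pq$, realize $L$ as a divide on a tube $V$ with as few dividing curves as possible, and suppose $V$ is not primitive. By (F3), a reducing bypass removes two adjacent divides, which are Legendrian isotopic, and retains the others. By minimality, all reducing bypasses on either side remove one and the same pair. There is an inner one, and an outer one would close its cap to a contractible circle. So $V$ is terminal, hence extremal. But then the shift extends over $V$ and moves the inner bypass to another pair, a contradiction.

It remains to show that all stabilizations of $T_V$ are listed, for every primitive $V$. We induct on $k$.

If $V$ is positive, which includes $k=1$, shrink it through positive slices to an integral slope below $q/p$. By $(*)$ and (5), $T_V$ is a stabilization of some $T_{p,q}$, and all such stabilizations are listed.

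Now let $V$ be negative with $k\ge2$, and let $V^-\subset V$ have vector $w^-$. We apply $(*)$ and (5) in three cases. If $V$ has a step $V^+$, then $T_V$ is a stabilization of $T_{V^+}$. If $s\le w^-$ or $s\ge w^+$, it is a stabilization of $T_{V^-}$. Otherwise $V$ is exceptional and $S^{\delta(V)}T_V=T_{V^-}$. In each case $V^\pm$ has smaller $k$. ∎

**Lemma 3.3.** *If $N\subset U$, then $sl(N)\le pq-q+p\,sl(U)$. If $w(U)$ is reduced, then also $sl(N)\le sl(T_U)$.*

*Proof.* By Lemma 2.2 we may assume that $N$ is primitive and has no step in $U$. If $\nu(N)=0$, a tube $V\subset U$ whose boundary contains a parallel copy of a divide satisfies $sl(N)=pq-q+p\,sl(V)$. Otherwise take a splitting of $W\subset U$. For any tube put $\gamma=(1-\rho(\mu))/k$. By (4),
$$sl(N)=pq-\rho_N(f)-n\gamma(N),\qquad pq-q+p\,sl(W)=pq-\rho_N(f)-n\gamma(W).$$
Also
$$\gamma(W)\le\frac{a-p\rho_N(\mu)}{a+p(k-1)}\le\frac{1-\rho_N(\mu)}{k}=\gamma(N),$$
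the second inequality being equivalent to $(p-a)(k-1+\rho_N(\mu))\ge0$. Lemma 2.2 gives the first claim.

If $w(U)$ is reduced, then $\nu(N)\neq0$, $w(W)\le w(U)$, and $n\le w(U)\cdot s$ by Lemma 2.3. So $w(W)=w(U)$, $k=1$, and $sl(N)=pq-n-\rho_U(s)=sl(T_U)$. ∎

*Proof of Proposition 3.1.* For odd $\ell$, an *$\ell$-chain* is a sequence of tubes with $sl>\ell-2$, consecutive ones being nested up to copies. A standard neighbourhood of a Legendrian knot *carries* each stabilization of its push-off. Call two transversal knots with $sl=\ell$ *related* if an $\ell$-chain joins tubes carrying them. Any two carriers of one knot are so joined, through a common Legendrian stabilization.

We prove that related members of the list have the same label. With Lemma 3.2 this proves the proposition, and also shows that related knots of type $K$ are isotopic. We may assume the latter statement for $J$ by induction, since torus knots are transversally simple [EH1].

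Take an $\ell$-chain between neighbourhoods of $L_V$ and $L_{V'}$, where $V,V'$ are the tubes defining the two members. Any two tubes of type $J$ containing a given $N$ have isotopic boundaries in its exterior. So (F2) gives tubes $U_0,\dots,U_l$, running from a copy of $V$ to a copy of $V'$ by single bypasses. Each $U_i$ contains a tube $N$ with $sl(N)>\ell-2$.

Suppose the first member is $S^jT_V$, with $V$ exceptional of vector $w$. We claim that every $U_i$ lies in a copy of $V$ and has $w(U_i)>w^-$. Thickening preserves this, by Proposition 2.1(3). Thinning by one bypass can destroy it only by producing the vector $w^-$, which is reduced. In that event Lemma 3.3 would give
$$sl(N)\le sl(T_V)-2\delta(V)\le\ell-2.$$
This proves the claim. So $V'$ has nonintegral slope and is exceptional. It is a copy of $V$ by Proposition 2.1(3), and $\ell$ determines $j$.

Otherwise the members are $S^j(T_{p,q})$ and $S^{j'}(T'_{p,q})$. Equality of self-linking numbers gives $j=j'$ and $sl(T)=sl(T')=x$. By Lemma 3.3,
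$$p\,sl(U_i)>px-2j-2\ge p(x-2).$$
Thus the $U_i$ form an $x$-chain, and $T=T'$ by induction. ∎

*Proof of Theorem 1.2.* The case $r=1$ is in [EH1]. Define the depth of a knot of type $K_i$ as $(e_i-sl)/2$. By (5), $S^j(T_{p,q})$ has depth $p\cdot\mathrm{depth}(T)+j$. The exceptional tubes correspond to the obstructions with $i=r$, and each contributes the depths $h,\dots,h'-1$. Induct on $r$. ∎

*Proof of Theorem 1.1.* Every transversal knot is a closed braid [Be]. A braid with index $b$ and exponent sum $c$ has $sl=c-b$, and its mirror has $sl=-c-b$. We use two theorems of Dynnikov and Prasolov [DP].

First, a braid of minimal index maximizes $sl$. Second, any destabilization of the Legendrian knot of a rectangular diagram is realized by cyclic permutations and commutations, followed by one destabilization of the diagram.

In the dictionary of [NT], cyclic permutations, commutations and negative Legendrian stabilizations change the associated braid only by conjugation and exchange moves. Positive Legendrian destabilization is negative braid destabilization. If a transversal knot destabilizes, any Legendrian approximation destabilizes positively after enough negative stabilizations. Hence any braid representing it admits exchange moves followed by a negative destabilization.

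Suppose there is no obstruction. Then $K_r$ is transversally simple, and so is its mirror, whose lists are empty from $E_1$ on. If a braid is not of minimal index, one of $\pm c-b$ is not maximal. So the braid or its mirror is a transversal stabilization, and its index can be lowered by the allowed moves.

Conversely, suppose $K_r$ is exchange reducible. Exchange moves and positive destabilizations preserve the transversal type, and negative destabilizations undo $S$ [BW]. So every transversal representative is a stabilization of one with maximal $sl$. That knot is unique, since $h>0$. Thus $K_r$ is transversally simple and has no obstruction. ∎

## 4 Rigidity of tori and splittings

Call a convex torus *irreducible* if it has at least four dividing curves and no reducing bypass on either side. In a contact manifold $M$, call two tori *equivalent* if they differ by a contactomorphism that is the identity near $\partial M$. The next proof combines the "attach equals dig" principle of [HKM] with Newman's diamond argument.

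**Lemma 4.1.** *Let $\Sigma$ be an irreducible separating torus in a tight manifold $M$. Every convex torus isotopic to $\Sigma$ can be taken by reducing bypasses to a torus equivalent to $\Sigma$.*

*Proof.* Let $X$ be one side of a convex torus $\Sigma_1$, and let $Y\subset X$ be a layer of reducing bypasses along $\Sigma_1$. Attach to $X$ an abstract layer $Q$ whose caps join those of $Y$ into zigzags. Then $Q\cup Y$ is an invariant collar, so $X-Y\cong X\cup Q$. Hence the diagram of $Y$ determines its far boundary up to equivalence.

Let $\Sigma_1$ have at least six dividing curves, and let two reducing bypasses produce $\Sigma_2$ and $\Sigma_3$. We claim these are equivalent, or become so after one further reduction each.

Suppose the two caps lie on opposite sides. By tightness they do not share both endpoints. If they share one, $\Sigma_2$ and $\Sigma_3$ bound an invariant layer. If they share none, a curve in the joint diagram avoiding both caps gives a common reduction.

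Suppose they lie on the same side. If they have the same endpoints, the first paragraph applies. They cannot share just one endpoint: we could then choose $Q$ for the first cap so that it closes the second into a circle, making the tight manifold $X\cup Q$ overtwisted. If they share none, we can choose $Q$ for either cap to miss the other, since there are at least six endpoints. So each bypass can be followed by one at the position of the other. The two resulting layers have the same diagram. This proves the claim.

Let $\mathcal C$ be the set of tori that reduce to an equivalent of $\Sigma$. By the claim and induction on the number of dividing curves, $\mathcal C$ is closed under reductions. It is clearly closed under their inverses. Its members have at least four dividing curves, so these are the only nontrivial bypasses. Now apply (F2). ∎

**Lemma 4.2.** *Let $v=(a,b)$ be reduced, let $k\ge2$, and let $w(W)=v+(k-1)s$.*

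1. *If $W$ is negative, it has a splitting with $\nu(N)>0$. This splitting is unique up to contactomorphisms supported inside $W$.*
2. *If $W$ has integral slope and has such a splitting, then $W$ is extremal.*

*Proof.* (1) Put $n=v\cdot s$ and $\varphi=\zeta^{a-1}(\zeta^p-1)^{k-1}d\zeta$, where $\zeta=x+iy$. On $\{|\zeta|\le2\}\times\mathbb R$ consider
$$\alpha=\operatorname{Re}(e^{i\theta}\varphi)+\varepsilon\big(d\theta+\eta(x\,dy-y\,dx)\big).$$
The coefficient of $\alpha\wedge d\alpha$ is $|\varphi|^2+O(\varepsilon\eta|\varphi|)+2\varepsilon^2\eta$. It is positive for small $\eta>0$ and all $\varepsilon\ne0$. The structure is periodic in $\theta$ and transverse to $\partial_\theta$, hence tight [Gi2, H2]. It descends to the quotient solid torus by
$$(\zeta,\theta)\mapsto(e^{-2\pi iq/p}\zeta,\ \theta+2\pi n/p).$$

Let $V$ lie over a small disc about $0$, and $N$ over small discs about the $p$th roots of unity. For small $\varepsilon$, the remaining region is a small perturbation of the one in Section 2.3. The dividing curves are the curves on which $\theta+\arg\varphi(\text{normal})\equiv\pi/2 \pmod\pi$. The vectors of $V$, $N$ and the whole torus are therefore $v$, $(k,pqk-n)$ and $v+(k-1)s$. For each of them $\rho(\mu)$ is the number of zeros of $\varphi$ in a meridian disc, with a common sign determined by that of $\varepsilon$. For one sign the model is negative, and so is contactomorphic to $W$.

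In any two splittings $N$ and $V$ are negative, so the splittings are abstractly contactomorphic. A power of $\tau$ removes the shift on $\partial W$, which gives uniqueness.

(2) By (F3), $W$ is described by a diagram of $k'=a+p(k-1)$ arcs in a disc, whose unnested caps correspond to inner reducing bypasses. It suffices to find such bypasses at all $k'$ positions of one sign. Since an integer slope lies between $v$ and $s$, we have $a=1$.

Let $N$ have $2d$ dividing curves. Then $\tau^d$ extends over $W$, so the set of positions is invariant under shifting by $d$. This settles the case $d=1$.

If $d>1$, then $N$ has an inner reducing bypass along a ruling fibre. Pass to the $p$-fold cover of $W$, which has the same diagram and contains $p$ lifts of $N$. Transport the bypass from one lift to the boundary, along the vertical annulus over an embedded arc $\beta$. Its position changes with the winding of $\varphi(\beta')$. Moving $\beta$ across $j$ of the other lifts, for $0\le j<p$, therefore changes the position by $j(k-1)$. Now $\gcd(d,k')$ divides both $k$ and $p-1$. So these changes, together with shifts by $d$, give every position. ∎

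**Lemma 4.3.** *Let $(N,V)$ be a splitting of $W$, with $w=w(N)$, $k\geq2$ and $n=\nu(N)>0$. Let $N_0=N$, or let $w$ be primitive and $N_0\subset N$ satisfy $w(N_0)>w^-$.*

1. *Legendrian fibres in $W-N_0$ have twisting at most $-n$.*
2. *A contactomorphism of the pair $(W,N)$ shifts $\partial W$ and $\partial N$ as some power of $\tau$ does.*

*Proof.* Let $C$ be the vertical annulus with boundary on $\partial W$ that separates $N$ from $V$. All its $2n$ dividing arcs cross it. A nontrivial bypass for $C$ in $W-N_0$ either creates caps or, when $n=1$, twists the arcs. It therefore shrinks one side of $C$ to a tube with a different vector, whose boundary still contains a fibre of twisting $-n$.

On the side of $V$ this is impossible, because $v$ is reduced. On the other side, if $N_0=N$, we are in an invariant collar of $\partial N$, where all vectors are positive multiples of $w$ that are no shorter than $w$. Otherwise the possible vectors are $yw+xw^-$ with $y\ge1$ and $x\ge0$. In both cases only $w$ itself has product at most $n$ with $f$.

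By (F2), every convex annulus isotopic to $C$ rel boundary is thus contact isotopic to $C$. One such annulus can be passed through any given Legendrian fibre of nonpositive twisting, which proves (1). In (2) we may now assume, after an isotopy, that $C$ is preserved. Both shifts are then induced by the shift of the arcs of $C$. ∎

**Lemma 4.4.** *Let $v,v_1$ be reduced, with $n=v\cdot s\le n_1=v_1\cdot s$. Put*
$$u=v+(k-1)s,\quad w=(k,pqk-n),\quad u_1=v_1+(k_1-1)s,\quad w_1=(k_1,pqk_1-n_1).$$
*Suppose that $k\ge2$, $w$ is primitive, $w_1>w^-$ and $u_1\le u$. Then one of the following holds:*

- (a) *$u_1$ has the slope of $u$, and $w_1=w+jw^-$ for some $j\ge0$;*
- (b) *$u$ is primitive and $u_1>u^-$.*

*Proof.* Since $v_1$ is reduced and $n\le n_1$, we have $v_1\le v$. Write $v_1=yv-xt$ as in (2). Write $w_1=y'w+x'w^-$, so that $y'\ge1$, and put $c'=w^-\cdot f\ge1$. Then
$$\Delta:=n_1-n=(y-1)n+xc=(y'-1)n+x'c',\qquad 0\le u_1\cdot u=x+x'-\Delta.$$
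If $c,c'\ge2$, then $x,x'\le\Delta/2$. So $x=x'=\Delta/2$ and $y'=1$, which is (a).

Otherwise $c+c'-cc'=1$. Let $k^-$ be the first coordinate of $w^-$, so that $kc'-k^-n=1$. Put $z=k^-cs-c't$. Its first coordinate is positive, because $s=cv+nt$ and $k^-n\ge c'$. Direct computation gives
$$z\cdot u=c+c'-cc'=1,\qquad z\cdot u_1=y'c+yc'-cc'\ge1.$$
Thus $u$ is primitive, $z$ is a lower Farey neighbour of $u$, and $u^-\le z<u_1$. ∎

## 5 Classifying terminal tubes

We prove Proposition 2.1 by induction. In Sections 5.1–5.3 we assume it for $J=K_{r-1}$, $r\geq2$. Section 5.4 treats $r=1$.

### 5.1 Proof of part 1

A tube of slope greater than $pq$ leads to a primitive terminal $N$ with $\nu(N)<0$. Take a splitting of $W$ as in Lemma 2.3. By (3) and (4),
$$|\rho_W(\mu)|\le a-1+p(k-1)<(k+1)p-a-1,$$
so $W$ is not extremal. By Lemma 2.2 it is not primitive. It is therefore terminal, and its slope is integral. But $\tau$ extends over $W$, so the disc diagram of $W$ is shift invariant. This makes $W$ extremal, a contradiction.

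Now let $N$ be terminal with $k\ge2$ and $\nu(N)>0$. It belongs to a splitting of a terminal $W$. This $W$ is extremal, by induction or by Lemma 4.2(2). By (4), $N$ is extremal of the same sign. ∎

### 5.2 Tubes of slope less than $pq$

We have just seen that each negative terminal $N$ with $k\ge2$ and $\nu>0$ splits a negative terminal $W$. The vector $u$ of $W$ has first coordinate at least $3$ and satisfies (A). Conversely, such a $W$ has a unique splitting $(N,V)$, by Lemma 4.2, and $e(N)=e_r$.

We must show that this $N$ is terminal, that it determines $W$, and that it satisfies part 3. We must also compute $g(N)$. Put $w=w(N)$ and $n=\nu(N)$. Take $N_0=N$ or, for part 3, $N_0\subset N$. In the latter case we may shrink $N_0$ so that its vector is $w+jw^-$.

**Case 1: $u$ is not primitive.** By terminality and Lemma 4.3, $\partial W$ is irreducible in the exterior of $N_0$. By Lemma 4.1, each $U\supset N_0$ has the slope of $u$ and satisfies $w(U)\cdot s\ge n$. So all fibres in that exterior have twisting at most $-n$. Taking $N_0=N$ shows that $N$ is terminal. Any other tube split by $N$ also has irreducible boundary, so it is equivalent to $W$ in the exterior of $N$.

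For part 3, let $N_1\supset N_0$ be terminal, and let it split the terminal tube $W_1$. Lemma 4.4(a) applies, so $w(N_1)=w+j_1w^-$. This vector is primitive with lower parent $w^-$. Hence Lemma 4.3 applies to $N_0\subset N_1\subset W_1$, and $\partial W_1$ is irreducible in the exterior of $N_0$. So $W_1$ is a copy of $W$, and $N_1$ is a copy of $N$ by Lemma 4.2.

**Case 2: $u$ is primitive.** Call $W'\supset N_0$ *good* if it is a copy of $W$ and the pair $(W',N_0)$ is contactomorphic to $(W,N_0)$.

*Claim. If $N_0\subset U\subset W'$ with $W'$ good, then every terminal thickening $W''$ of $U$ is good.*

Take steps from $N_0$ inside $U$ for as long as possible, ending at $N_1$. By Lemma 4.3, $n_1=\nu(N_1)\ge n$. Thus $w(N_1)$ is $w$ or $w+j_1w^-$, and $N_1$ is negative with $e(N_1)=e(N)$. Let $N_1$ split $W_1\subset U$. If $w(N_1)=w$ then $w(W_1)=u$. Otherwise $w(W_1)>u^-$ by Lemma 4.4. In either case, part 3 for $J$ shows that $W''$ is a copy of $W$.

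We compare the layers $W'-W_1$ and $W''-W_1$. Write $w(W_1)=d_1u_0$ with $u_0$ primitive. Each layer consists of a layer of constant slope, ending at a tube $W_2$ with vector $u_0$, followed by negative slices from $u_0$ to $u$. By (1) and (4),
$$\rho_{W_1}(s)-\rho_{W_2}(s)=n_1-u_0\cdot s=(d_1-1)\,u_0\cdot s.$$
So the diagram of $W_2-W_1$ has extremal Euler class. It consists of two crossing arcs and $d_1-1$ unnested caps of a prescribed sign. The two layers therefore agree up to a shift of $\partial W_1$. If $d_1>1$ then $N_1$ is primitive, so a power of $\tau$ realizes this shift while fixing $N_1$. Hence $(W'',N_0)\cong(W',N_0)$, proving the claim.

By the claim, the property "all terminal thickenings are good" holds for $W$ and survives thinning in the exterior of $N_0$. It clearly survives thickening. By (F2) it holds for every $U\supset N_0$. In particular, no such $U$ has the slope of $s$. So each terminal thickening of $N_0$ has $\nu>0$ and splits a good tube. By Lemma 4.2 it is a copy of $N$. Taking $N_0=N$ shows that $N$ is terminal and determines $W$.

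**Symmetries.** Put $g=g(W)$. Then $\tau^g$ extends over $S^3$, so $g(N)$ divides $\gcd(g,k,n)$. This settles Case 2, where $g=1$. In Case 1, any symmetry of $N$ can be modified outside $N$ so as to preserve $W$. By Lemma 4.3(2) it then shifts both boundaries as $\tau^j$ does, for some multiple $j$ of $g$. So $g(N)=\gcd(g,k,n)$, as in (A).

This proves part 2 for $\nu>0$, and all of part 3.

### 5.3 Tubes of slope $pq$

Let $N$ be any tube with vector $kf$. Its divides are fibres of twisting zero, so it lies in a tube $W$ with vector $ds$. Choose $d$ minimal. Inside $W-N$ there is a tube $V$ with vector $s$, which is extremal.

By (F3) and (F4), $W$ is invariant under the circle action along the fibres. The base is a disc with one cone point of order $p$. The diagram has no closed curve, since one would give an overtwisted disc or a tube in $W$ of larger slope. So it consists of $d$ arcs. The tube $N$ lies over a disc $D$ meeting them in $k$ segments.

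If $d\ge2$, minimality makes $W$ terminal, hence extremal. Its arcs are then caps around a central region that contains the cone point. Every cap meets $D$, by minimality again. So in all cases
$$d\le k.\tag{6}$$

Suppose now that $N$ is negative and terminal, with $k\ge3$. Then $D$ is a star centred in one region $R$, and its $k$ legs cut $R$ into $k$ sectors. Each sector contains the cone point or an interval of the outer boundary, for otherwise it would give a step. Hence $k\le d+1$. It follows that $d\ge2$, that $R$ is the central region, that $W$ is negative, and that $k\in\{d,d+1\}$.

For $k=d$, one leg meets each cap. For $k=d+1$, two legs meet the same cap and enclose the cone point. In each case the picture is unique up to rotation. Since $\rho_N(f)=\rho_W(s)$, we have $e(N)=e_r$.

Conversely, start with a negative terminal $W$ of vector $ds$, $d\geq2$, and define $N$ by one of these pictures. In the $p$-fold cover of $W-N$ the diagram has no caps. By (F3), neither boundary torus has a reducing bypass in $W-N$. So $\partial W$ is irreducible in the exterior of $N$, and by Lemma 4.1, $N$ determines $W$ up to equivalence.

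Suppose $N$ had a step. By (6), it would lie in a tube with vector $d_1s$, where $d_1\le k-1\le d$. By Lemma 4.1 that tube is equivalent to $W$. This would give a step inside $W$, which is impossible. So $N$ is terminal.

Finally, the contact structure determines the lifted diagram, and the sector containing the cone point gives its only region preserved by the deck group. Contactomorphisms therefore respect this sector. In particular, symmetries of $W-N$ shift neither boundary torus. Thus $g(N)=k$, and the $d$ rotations of the picture give exactly $g(W)$ different tubes. This is rule (B), and the induction step is complete.

### 5.4 Torus knots

Let $J$ be the unknot. An unknotted tube has $m<0$. If $m\le-2$, a meridian disc of its exterior gives a step. So terminal unknotted tubes have vectors $(k,-1)$. As in Lemma 2.2, primitive unknotted tubes of slope at most $-1$ are extremal.

**Suppose $q<-p$.** A terminal $N$ with $\nu>0$ would require a terminal $W$ of slope less than $q/p$, and there is none. If $\nu<0$, then $n<k$, because $tb\le pq$ for this knot [EH1]. A vector $(k',m')$ of slope greater than $-1$ has $|(k',m')\cdot s|>k'$, while (3) gives $k'>k$. So $W$ has slope at most $-1$, and the contradiction of Section 5.1 applies. By Section 5.3, a negative terminal tube with $\nu=0$ and $k\ge3$ would require a non-primitive terminal $W$, and again there is none. This proves the proposition, with $E_1$ empty.

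**Suppose $q>p$**, and put $e=e_1$. We use the classification of solid tori in [ELT, Sections 1.2 and 3]. For each $k\ge2$ it provides tubes $N_k^\pm$ with vector $(k,e)$, one positive and one negative, with $\rho(\lambda)=0$. They have the following properties.

- Every tube thickens to a copy of some $N_k^\pm$, or to a tube with vector $(1,e)$.
- No thickening of $N_k^\pm$ has slope greater than $e/k$.
- If $(k,e)$ is primitive, the same holds for each tube in $N_k^\pm$ whose vector exceeds $(k,e)^-$.

Every tube has $\nu>0$. By Lemma 2.3 and (3), a terminal tube splits a tube with vector $(k',-1)$. So it has vector $(k,e)$. It lies in one of the tubes above, with vector $(j,e)$, $j\le k$. If $j<k$, a meridional annulus gives a step. So $j=k$, and the layer between the two tubes has no caps. For $k\geq2$ the terminal tube is thus a copy of $N_k^\pm$. Conversely, $N_k^\pm$ is terminal, since steps from it would end at a vector $(j,e)$ with $j<k$. As $(k',-1)$ is primitive, $\tau$ gives $g=1$. This proves parts 1 and 2.

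In part 3, a terminal thickening of $N_0$ has vector $(j,e)$ with $w^-<(j,e)\le w=(k,e)$, and it is negative. If $j>k$, then $(j,e)=yw+xw^-$ with $x,y\ge1$. This forces $w^-=(1,0)$ and $e=1$. The third property, applied to $j$, then forbids $N_0\subset N$. So $j=k$.

This proves Proposition 2.1, and with it Theorems 1.1 and 1.2. ∎
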